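\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\ltap{\lesssim}
\def\gtap{\gtrsim}
\def\O{{\cal O}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\yb{\langle y\rangle}

\begin{document}
\begin{center}
{\Large\bf Effective Field Theory, Gravitational Collapse,\\[2pt]
and a Stronger UV--IR Bound}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cohen, Kaplan and Nelson have argued that a field theory with UV cutoff
$\Lambda$ avoids black holes in a box of size $L$ if
$L^2\Lambda^4\ltap M_P^2$. We show that this is not enough once the states
are allowed to evolve. For a free scalar of mass $m$ the condition must be
strengthened to $L^2\Lambda^4(1+mL)\ltap M_P^2$. When it fails by a large
enough constant factor, we prove from the full Einstein equations that some
configuration with momenta below $\Lambda$ and energy density below
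$\Lambda^4$ collapses before any signal from the walls can intervene. A
converse estimate in flat space reproduces the factor $1+mL$. A bound valid
for every particle content must therefore be as strong as
$L^3\Lambda^5\ltap M_P^2$, which lowers the maximum entropy from
$S_{BH}^{3/4}$ to $S_{BH}^{3/5}$. We estimate the consequences for the vacuum
energy and for the electron $(g-2)$.
\end{abstract}

An effective field theory is usually expected to keep to itself: the states it
retains should not evolve into the states it omits. Gravity makes this hard to
arrange, since matter of any density forms a black hole if there is enough of
it. The standard remedy is to tie the ultraviolet (UV) cutoff to an infrared
(IR) one, so that no state lies inside its own Schwarzschild radius. In this
Letter we show that the remedy is incomplete. States which pass this test by an
arbitrarily wide margin can still collapse within one light-crossing time. We
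construct such states, find the stronger relation between the cutoffs that is
needed to exclude them, and explain in what sense it is optimal.

A theory with UV cutoff $\Lambda$ in a box of size $L$ has entropy up to
$(L\Lambda)^3$ and energy up to $L^3\Lambda^4$. Cohen, Kaplan and Nelson
(CKN)~\cite{CKN} asked that the Schwarzschild radius of this energy be less
than $L$. With $G=1/M_P^2$ this gives
\begin{equation}\label{ckn}
L^2\Lambda^4\ltap M_P^2\ ,
\end{equation}
and an entropy of at most $S_{BH}^{3/4}$~\cite{CKN,tHooft}, where
$S_{BH}=\pi L^2M_P^2$. Cohen and Kaplan~\cite{CK} have since stated the
underlying principle dynamically: no state of the effective theory should
evolve, in the full theory, into a black hole. They retain eq.~(\ref{ckn}) as
the expression of this principle.\footnote{Banks and Draper~\cite{BD} and
Blinov and Draper~\cite{BlD} instead read eq.~(\ref{ckn}) as a depletion of the
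single-particle density of states. The latter note that this does not remove
collapsing states of soft bosons with enormous occupation numbers. The states
considered here survive even when the energy density is capped at $\Lambda^4$.}

However, eq.~(\ref{ckn}) overlooks dispersion. Quanta of mass $m$ and momenta
of order $k\gtap m$ have velocities which differ by about $m^2/k^2$. Take an
ingoing shell of radius $L$ and thickness $1/k+m^2L/k^2$, and put the faster
quanta at the back. Like a chirped laser pulse, the shell compresses as it
moves, and it reaches the center with thickness $1/k$. For bosons nothing
prevents this, and an energy $M_P^2/k$ should then suffice to make a black
hole. The most dangerous choice is $k\sim\max(m,1/L)$, and to exclude it we
need
\begin{equation}\label{new}
L^2\Lambda^4\,(1+mL)\ltap M_P^2\ .
\end{equation}
This is stronger than eq.~(\ref{ckn}) by the number of Compton wavelengths
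across the box.\footnote{For $mL\gg1$, eq.~(\ref{new}) says that the total
energy is below $M_P^2/m$. This scale is well known as the maximum mass of a
boson star, $0.633\,M_P^2/m$~\cite{Kaup}. The closest precedent is the work of
Gon\c calves and Moss~\cite{GM}, who found from a formal WKB expansion that a
large cloud at rest collapses if its mass exceeds about $1.5\,M_P^2/m$. Their
argument has no error bound and was not applied to cutoffs. That collapse takes
a free-fall time $M_P/\Lambda^2$, much longer than $L$ in the regime where
eqs.~(\ref{ckn}) and (\ref{new}) disagree.}

The argument just given ignores the self-gravity of the shell, which is of long
range and must not spoil a compression by the arbitrarily large factor $mL$.
Our main result takes it fully into account. Consider a free real scalar of
mass $m$, minimally coupled to classical gravity.

\begin{quote}\em
There is a pure number $C$ with the following property. If
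$0\le m\le\Lambda/C$, $L\ge C/\Lambda$ and
\begin{equation}\label{hyp}
L^2\Lambda^4\,(1+mL)\ge C M_P^2\ ,
\end{equation}
then there are smooth, spherically symmetric, asymptotically flat initial data
in which the field vanishes for $r\ge L$, has energy density at most
$\Lambda^4$, and has momenta below $\Lambda$. The initial spatial metric is
nearly flat, with corrections of order $1/(1+mL)$. The solution forms a trapped
sphere of radius greater than $1/\Lambda$ within the domain of dependence of
the ball $r<L$.
\end{quote}

\noindent
The energy density is that seen by observers at fixed area radius $r$. A field
confined to a ball always has a tail at high momentum; here the fraction of the
energy above $\Lambda$ falls faster than any power of $1/(L\Lambda)$. Because
the trapped sphere lies in the domain of dependence of the box, boundary
conditions play no role.\footnote{For a massless scalar, trapped surface
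formation is due to Christodoulou~\cite{Christodoulou}, and collapse from a
complete regular past to Dafermos~\cite{Dafermos}. For a massive scalar,
Giorgi, Shen and Wan treat $mL\ll1$ (see the account in~\cite{Yu}).
Yu~\cite{Yu} obtains collapse from arbitrarily small compactness for any $mL$,
by letting the curvature of the initial slice tend to $-\infty$. To constrain
the cutoffs we need a nearly flat slice, and bounds on density and momentum
which are uniform as $mL\to\infty$.}

To prove this we write down an approximate solution, show that the true
solution follows it through the compression, and then show that the compressed
shell becomes trapped. Measure lengths in units of $1/k_0$, where $k_0$ will be
the largest momentum in the pulse, and the field in units of
$M_P(\gamma/4\pi)^{1/2}$. Then $4\pi G$ is replaced by $\gamma$, and the mass by
$\mu=m/k_0$. The shell starts near radius $T$ and is compressed by the time it
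reaches radius $R$. We take
\begin{equation}\label{par}
\gamma\gg1\ ,\qquad R=\gamma^{13}\ ,\qquad 0\le\mu\le1/R\ ,\qquad T\ge R\ .
\end{equation}
Until we return to physical units, the constants implied by $\ltap$ and $\O$
are independent of $\gamma$, $\mu$ and $T$. We let the coordinate $t$ count
down, so that the data are given at $t=T$ and the future lies toward smaller
$t$.

With $ds^2=-ab\,dt^2+(b/a)\,dr^2+r^2d\Omega^2$, the field equations are
\begin{gather}
\dot\phi=a\Pi\ ,\qquad \dot\Pi=\nabla\cdot(a\nabla\phi)-\mu^2b\,\phi\ ,
\label{kg}\\
(\ln b)'=\gamma r\,(\Pi^2+\phi'^2)\ ,\qquad
c\equiv(ra)'=b\,(1-\gamma\mu^2r^2\phi^2)\ .\label{ein}
\end{gather}
Here $\nabla$ is the flat gradient and a prime is $\partial_r$. Regularity at
the origin makes $a$ the average of $c$ over $[0,r]$, and the remaining
Einstein equations follow from the Bianchi identity. The mass function $M$,
defined by $a/b=1-2M/r$, obeys $M'=\gamma r^2\rho$, where
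$2\rho=(a/b)(\Pi^2+\phi'^2)+\mu^2\phi^2$. We use the freedom to relabel $t$ to
set $b=1$ at $r=t/2$.

We first need an energy estimate. For a pair of radial functions $(\chi,P)$ put
$U=(P,\nabla\chi,\mu\chi)$, and define the norm
$N=\|(\chi,P)\|$ by $N^2=\int(|U|^2+|\nabla U|^2)\,d^3x$. The radial Sobolev
inequalities and Hardy's inequality read
\begin{equation}\label{sob}
(r+r^2)|U|^2+r\chi^2\ltap N^2\ ,\qquad \|U/r\|_2\ltap N\ .
\end{equation}
If $(\chi,P)$ obeys eq.~(\ref{kg}) with sources $J_1$, $J_2$ added to the two
right-hand sides, then
\begin{equation}\label{energy}
|\dot N|\ltap hN+\|(J_1,J_2)\|\ ,\qquad
h=\sup_r\Big(|a'|+\mu|a-b|+\mu|b'|+\frac{|c'|}{1+r}\Big)\ .
\end{equation}
To see this, note that without sources $\dot U=a{\cal A}U+{\cal B}U$. Here
${\cal A}$ is the antisymmetric operator which generates the flat evolution,
and ${\cal B}$ is a matrix with entries $\nabla a$ and $\mu(a-b)$. Since
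$\nabla^2a=c'/r$, we have $|{\cal B}|\ltap h$ and
$|\nabla{\cal B}|\ltap h(1+1/r)$. Contract the equation with $U$ and its
gradient with $\nabla U$, integrate by parts, and apply eq.~(\ref{sob}) to the
$1/r$ term. Eqs.~(\ref{ein}) and (\ref{sob}) also bound $h$ in terms of the
norm of $(\phi,\Pi)$ itself. The usual iteration therefore gives a solution
which persists, and stays smooth, as long as that norm is finite and $a>0$.

In particular, suppose that for $r\le r_1$ the field agrees with one of norm
$N$, that $\gamma N^2\ll1$, and that $b=1$ somewhere in this range. Then
eqs.~(\ref{ein}) and (\ref{sob}) give, for $r\le r_1$,
\begin{equation}\label{small}
|a-1|+|b-1|+|c-1|+|a'|+|b'|+|c'|\ltap\gamma N^2\ .
\end{equation}

We now construct the pulse. Fix a smooth real function $f\neq0$ supported in
$\frac12<k<1$. Let $\omega=\sqrt{k^2+\mu^2}$ and $q=1/(\omega+k)$, so that
$\omega=k+\mu^2q$. On the support of $f$ we have $-2<q_k<0$ and
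$q_{kk}=\omega^{-3}$. Define
\begin{equation}
w=1+\mu^2t\ ,\qquad y=\frac{r-t}{w}\ ,\qquad \ell=\gamma\mu^2\ln w\ .
\end{equation}
Thus $w$ is the thickness of the shell and $y$ labels position within it. We
will repeatedly use $w\le t$ and $\mu^2/w\le1/t$, which give
$\dot\ell=\gamma\mu^2/t+\O(\gamma/t^2)$ and
$\dot\ell^2+|\ddot\ell|\ltap\gamma/t^2$. For a smooth function $p(k)$ let
\begin{equation}
\Psi[p]=\int dk\;p(k)f(k)\,e^{i[k(r-t)-wq(k)-\ell\theta(k)]}\ .
\end{equation}
Without the term $\ell\theta$ this solves the flat Klein--Gordon equation in
one dimension. The real function $\theta$, fixed below, will compensate for
self-gravity.\footnote{A logarithmic phase of this kind goes back to
Dollard~\cite{Dollard}. Correcting a free wave in this way, and then solving
for the error from the distant end, follows Ozawa's treatment of the nonlinear
Schr\"odinger equation~\cite{Ozawa}. Such phases are also known for small
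solutions of the present system~\cite{IP}.}

Since $\ell\le\ln w$, the stationary phase formula gives, for every $n$,
\begin{equation}\label{sp}
\Psi[p]=w^{-1/2}\left[\,p\,F\,e^{i\Theta}+\O(w^{-3/4}\yb^{-n})\right]\ ,
\qquad \yb=1+|y|\ .
\end{equation}
Here $F=(2\pi\omega^3)^{1/2}f$ and $\Theta=w(ky-q)-\ell\theta-\pi/4$, with all
functions of $k$ evaluated where $q_k=y$. The profile $F(y)$ vanishes outside
$-2<y<0$ and does not depend on $\theta$. For $|y|\ge3$ there is no stationary
point, and $\Psi[p]=\O(|r-t|^{-n})$. Define
\begin{equation}\label{AB}
B(y)=\int_{-2}^{y}\frac{(\omega^2+k^2)F^2}{2(1+\mu^2\tilde y)}\,d\tilde y\ ,
\qquad
A(y)=\frac{1}{1+\mu^2y}\int_{-2}^{y}\Big(B-\frac{F^2}{2}\Big)\,d\tilde y\ ,
\end{equation}
with $A=B=0$ for $y<-2$. Fix $\theta(k)$ and a second function $\eta(k)$ by
\begin{equation}\label{theta}
\theta-\eta=\omega A\ ,\qquad \omega(\theta+\eta)=k^2A+B
\qquad\text{at } y=q_k\ .
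\end{equation}
Both are smooth, uniformly in $\mu$. Our approximate solution is
\begin{equation}\label{ansatz}
r\phi_0=\zeta(r/t)\,\Re\Psi[1]\ ,\qquad
r\Pi_0=\zeta(r/t)\,\Im\Psi[\omega+\dot\ell\eta]\ ,
\end{equation}
where $\zeta$ is smooth, supported in $(\frac12,2)$, and equal to 1 on
$[\frac34,\frac32]$. Wherever $\zeta\ne1$ we have $|r-t|\ge t/4\ge3w$. Thus
$\zeta$ changes every quantity below by $\O(t^{-n})$, and we suppress it.

The initial data are $(\phi_0,\Pi_0)$ at $t=T$, with the metric given by
eq.~(\ref{ein}). Write the true solution as $(\phi_0+\chi,\Pi_0+P)$, and let
$N(t)=\|(\chi,P)\|$, so that $N(T)=0$. We claim that
\begin{equation}\label{boot}
N(t)\le t^{-2/3}\qquad\text{for } R\le t\le T\ .
\end{equation}
By continuity it is enough to assume this on an interval $[t_1,T]$ and to
deduce it there with an extra factor $\frac12$.

Consider first the size of the metric coefficients. For $r\le t/2$ only the
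error is present, and eq.~(\ref{small}) applies. Exchanging the order of
integration in eq.~(\ref{ein}) also gives
\begin{equation}\label{inner}
\int_0^{t/2}|c-1|\,dr\ltap\gamma N^2\ .
\end{equation}
For $r\ge t/2$, eqs.~(\ref{sob}), (\ref{sp}) and (\ref{boot}) give
$r^2(\Pi^2+\phi'^2)\ltap1/w$ and $\mu^2r^2\phi^2\ltap1/t$, and hence
$|(\mu^2r^2\phi^2)'|\ltap1/t$. Moreover $\int r^2(\Pi^2+\phi'^2)\,dr\ltap1$.
Using $a'=(c-a)/r$ and $a''=(c'-2a')/r$, we find in this region
\begin{equation}\label{outer}
|a-1|+|b-1|+|c-1|+|b'|+|c'|\ltap\frac{\gamma}{t}\ ,\qquad
|a'|+|a''|+\mu^2|b'|\ltap\frac{\gamma}{t^2}\ .
\end{equation}
Altogether $h\ltap\gamma N^2+\gamma/t^2+\gamma\mu/t$.

For $t/2\le r\le2t$ we need the metric more precisely. By eq.~(\ref{sp}),
\begin{equation}
w\,r^2(\Pi_0^2+\phi_0'^2)=(\omega^2+k^2)F^2\sin^2\Theta\ ,\qquad
w\,r^2\phi_0^2=F^2\cos^2\Theta\ ,
\end{equation}
up to $\O(w^{-3/4}\yb^{-n})$. The $y$ derivative of $w(ky-q)$ is $wk\ge w/2$.
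One integration by parts therefore lets us replace $\sin^2\Theta$ and
$\cos^2\Theta$ by $\frac12$ in integrals over $y$, at a cost $\O(w^{-3/4})$.
Let $\sigma=\yb^{-2}$ for $y<0$ and $\sigma=1$ otherwise. Since $dr=w\,dy$ and
$r=t(1+\mu^2y)+y$, integrating outward from $r=t/2$ gives
\begin{align}
b-1&=\frac{\gamma}{t}\left[B+\O\big((w^{-3/4}+N)\,\sigma+1/t\big)\right]\ ,
\label{bfine}\\
\mu^2\int_{t/2}^{r}b\,r^2\phi^2\,dr&=\frac{\mu^2}{2}\int_{-2}^{y}F^2\,d\tilde y
+\O(\mu^2w^{-3/4}+\mu N+1/t)\ .\label{mfine}
\end{align}
The terms linear in $N$ are the cross terms between pulse and error, bounded by
the Cauchy--Schwarz inequality. The terms quadratic in the error are covered by
$N^2\le1/t$, and those of higher order in $\ln b$ by $\gamma/t\le w^{-3/4}$.
Now insert eqs.~(\ref{inner}), (\ref{bfine}) and (\ref{mfine}) in
$r(a-1)=\int_0^r(c-1)\,dr$. Using $w/t=\mu^2+1/t$ and
$\int_{-\infty}^y\sigma\,d\tilde y\ltap\yb$, we obtain
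\begin{equation}\label{fine}
a-1=\dot\ell A+\O(\epsilon\yb)\ ,\qquad
\mu^2(b-1)=\dot\ell B+\O(\epsilon)\ ,\qquad
\epsilon=\gamma t^{-7/4}+\frac{\gamma\mu N}{t}\ .
\end{equation}

The error obeys eq.~(\ref{kg}) with sources $J_1=a\Pi_0-\dot\phi_0$ and
$J_2=\nabla\cdot(a\nabla\phi_0)-\mu^2b\phi_0-\dot\Pi_0$. Since
$\partial_t\Psi[p]=-i\Psi[(\omega+\dot\ell\theta)p]$ and
$\partial_r\Psi[p]=i\Psi[kp]$,
\begin{align}
rJ_1&=\Im\big\{(a-1)\Psi[\omega]-\dot\ell\,\Psi[\theta-\eta]\big\}+\dots\ ,
\label{J1}\\
rJ_2&=-\Re\big\{(a-1)\Psi[k^2]+\mu^2(b-1)\Psi[1]
-\dot\ell\,\Psi[\omega(\theta+\eta)]\big\}+\dots\ .\label{J2}
\end{align}
The omitted terms have coefficients $(a-1)\dot\ell$, $a'$, $\dot\ell^2$ and
$\ddot\ell$, all of which are $\O(\gamma/t^2)$. When eqs.~(\ref{sp}) and
(\ref{fine}) are substituted, the leading terms cancel by eq.~(\ref{theta}).
What remains has $L^2(dr)$ norm $\ltap\epsilon+\dot\ell w^{-3/4}\ltap\epsilon$.

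The norm in eq.~(\ref{energy}) also involves two derivatives of $J_1$ and one
of $J_2$. A derivative on the functions $\Psi$ multiplies each argument by
$ik$, which preserves the cancellation. A derivative on a coefficient gives
$\O(\gamma/t^2)$ by eq.~(\ref{outer}). Hence $\|(J_1,J_2)\|\ltap\epsilon$, and
\begin{equation}
|\dot N|\ltap\Big(\gamma N^2+\frac{\gamma}{t^2}+\frac{\gamma\mu}{t}\Big)N
+\gamma t^{-7/4}\ltap\gamma t^{-7/4}+\gamma\mu\,t^{-5/3}\ .
\end{equation}
Integrating from $T$ gives $N\ltap(\gamma R^{-1/12}+\gamma\mu)\,t^{-2/3}$. The
prefactor is $\O(\gamma^{-1/12})$ by eq.~(\ref{par}). This proves
eq.~(\ref{boot}) for large $\gamma$, however large $T$ may be.

At $t=R$ the shell has thickness of order 1 and Schwarzschild radius of order
$\gamma$. It remains to show that it does not leak away before reaching that
radius. Here we adapt the monotonicity method of~\cite{Christodoulou} to a
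massive field. Label the ingoing light cones by the value $v=r-R$ at which they
cross $t=R$, and put $v_0=\sqrt\gamma$ and $\delta=R^{-2/3}$. The mass $M_0$
enclosed by the sphere $v=v_0$ at $t=R$ satisfies
$\gamma\ltap M_0\ltap\gamma$. Let $D$ be the derivative with respect to $r$
along ingoing rays, and let $Z=rD\phi$. In the coordinates used so far,
$Z=r(\phi'+\Pi)$. We claim that
\begin{equation}\label{start}
|Z|\ltap\delta\ ,\qquad r|\phi|\ltap1\ ,\qquad M\ge0
\end{equation}
both on the segment $|v|\le v_0$ of the slice $t=R$ and on the inner cone
$v=-v_0$.

On the slice, the pulse contributes
$\Im\Psi[\omega-k+\dot\ell\eta]-\phi_0=\O(\mu^2+1/R)$ to $Z$, and the error is
controlled by eqs.~(\ref{sob}) and (\ref{boot}). The inner cone depends only on
the data in $r\le R-v_0$. We may therefore discard, with a smooth cutoff, the
part of $(\phi_0,\Pi_0)$ beyond $r=R-v_0/2$. As the tails of $\Psi$ fall faster
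than any power, the remaining data have norm $\ltap\delta$. Evolve them with
$b=1$ at the origin. By eqs.~(\ref{energy}) and (\ref{small}) their norm obeys
$|\dot N|\ltap\gamma N^3$, and it stays $\ltap\delta$ for a time $2R$ because
$\gamma\delta^2R\ll1$. This covers the whole inner cone, and eq.~(\ref{sob})
gives eq.~(\ref{start}).

Between the cones $v=\pm v_0$ we use null coordinates,
$ds^2=4\kappa\,\partial_ur\,du\,dv+r^2d\Omega^2$, which remain valid across a
horizon. The Raychaudhuri equation keeps $\partial_ur$ negative. With
$\lambda=\partial_vr=\kappa(1-2M/r)$, the field equations become
\begin{gather}
D\ln\kappa=\gamma Z^2/r\ ,\qquad
D(r\lambda)=\kappa\,(1-\gamma\mu^2r^2\phi^2)\ ,\label{n1}\\
2DM=\gamma\Big[\frac{\lambda}{\kappa}Z^2+\mu^2r^2\phi^2\Big]\ ,\qquad
2\partial_vM=\gamma r^2\Big[\frac{(\partial_v\phi)^2}{\kappa}
+\lambda\mu^2\phi^2\Big]\ ,\label{n2}\\
\partial_vZ=-\partial_v\phi+\mu^2\kappa\,r\phi-Z\,D\lambda\ .\label{n3}
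\end{gather}
On the slice $t=R$ our labelling gives $\lambda=\frac12$ and $\kappa\le1$. Let
${\cal Q}$ be the region between the two cones which begins on this slice and
ends on the outgoing ray that leaves the inner cone at $r=M_0/2$.

Suppose that $\lambda>0$ wherever the solution exists in ${\cal Q}$. Then
$r\ge M_0/2$, and eqs.~(\ref{n1}) and (\ref{n2}) give $0\le M\le M_0$ and
$\lambda\le\kappa\le1$. Every outgoing ray in ${\cal Q}$ starts where
eq.~(\ref{start}) holds, and $r$ changes along it by at most $2v_0\ll r$. Along
such a ray, eq.~(\ref{n2}) and the Cauchy--Schwarz inequality give
\begin{equation}
\int|\partial_v\phi|\,dv\le
\Big(\int\frac{\kappa\,dv}{r^2}\Big)^{1/2}
\Big(\frac{2M_0}{\gamma}\Big)^{1/2}\ltap\frac{\sqrt{v_0}}{r}\ .
\end{equation}
Thus $r|\phi|\ltap\sqrt{v_0}$, so that $\gamma\mu^2r^2\phi^2\ll1$ and
$|D\lambda|\ltap1/r$. Integrating eq.~(\ref{n3}) then gives
$|Z|\ltap\delta+\sqrt{v_0}/r$. The mass lost through the outer cone is
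therefore
\begin{equation}
M_0-M\ltap\gamma\int_{M_0/2}^{R+v_0}
\Big(\delta^2+\frac{v_0}{r^2}+\mu^2v_0\Big)\,dr\ltap\sqrt\gamma\ ,
\end{equation}
and $M\ge M_0/2$ on that cone. For this system a first singularity can occur
only where $r\to0$~\cite{Kommemi}, so the solution exists throughout
${\cal Q}$. But at the future corner of ${\cal Q}$ we have
$r\le M_0/2+2v_0<2M$, which contradicts $\lambda>0$.

Hence $\lambda$ vanishes at some first point of ${\cal Q}$. Our estimates hold
there by continuity, so $D(r\lambda)>0$ by eq.~(\ref{n1}), and $\lambda$ is
negative just beyond that point along the ingoing ray. This is a trapped sphere
of radius $\gtap\gamma$. Such a sphere cannot be seen from future null
infinity~\cite{Kommemi}, so it lies in a black hole. Traced back with
$dr/dt=a=1+\O(\gamma/R)$, the outer cone meets $t=T$ at $r<2T$. The trapped
sphere is thus in the domain of dependence of the ball $r<2T$, which also
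contains the initial field.

Finally fix $\gamma$, large enough for all of the above, and restore physical
units with $L=2T/k_0$. By eq.~(\ref{sp}) the initial energy density obeys
\begin{equation}\label{rho}
\rho\le\frac{C_1M_P^2}{L^2\,(1+m^2L/2k_0)}
\end{equation}
for a pure number $C_1$. Choose $k_0=R\max(m,2/L)$. Then eq.~(\ref{par}) holds,
$k_0\le\Lambda$ provided $C\ge2R$, and $1+m^2L/2k_0\ge(1+mL)/2R$. So
eq.~(\ref{hyp}) implies $\rho\le\Lambda^4$ provided $C\ge2RC_1$. The momenta
lie below $k_0$, apart from the $\O(T^{-n})$ effect of $\zeta$ on the field and
all its derivatives. The initial metric has
$2M/r\ltap\gamma/T\ltap\gamma^{-12}/(1+mL)$. This completes the
proof.\footnote{One may wish to bound the initial amplitude as well,
$|\phi|\le\Lambda$, as for a compact lattice field. Taking $k_0=\Lambda$
achieves this, with $mL$ in eq.~(\ref{hyp}) replaced by $m^2L/\Lambda$.
Eq.~(\ref{univ}) below is unaffected.}

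Could a different pulse, perhaps without spherical symmetry, do better? If we
compare flat-space energies with Schwarzschild radii, as in the derivation of
eq.~(\ref{ckn}), the answer is no. Let $\phi$ be any flat-space solution which
initially vanishes outside a ball of radius $L$ and has $\rho\le\Lambda^4$.
Then at any time $|t|\le L$ the energy $E$ in any ball of radius $r_0$ obeys
\begin{equation}\label{converse}
\frac{2GE}{r_0}\ltap\frac{L^2\Lambda^4(1+mL)}{M_P^2}\ .
\end{equation}
For $mr_0\ge1$ this follows from $E\ltap L^3\Lambda^4$. For $mr_0<1$, Hardy's
inequality bounds the potential energy in the ball by a constant times
$m^2r_0^2L^3\Lambda^4$, which is small enough.

For the derivative terms, center the small ball at the origin and take any $j$
supported in it with $\|j\|_2=1$. Let $\chi$ be the solution with $\chi=0$ and
$\dot\chi=j$ at time $t$, and let $\tau$ be the time measured from then.
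Hardy's inequality in momentum space gives $\|\chi\|_2\le2r_0$ for all $\tau$.
The conformal charge of Morawetz,
\begin{equation}
K=\int d^3x\,\Big[(\tau^2+|x|^2)\rho_\chi
+2\tau\dot\chi\,(x\cdot\nabla\chi+\chi)-\chi^2\Big]\ ,
\end{equation}
obeys $\dot K=2\tau m^2\|\chi\|_2^2$, and is known to be at least a constant
times $\int(|\tau|-|x|)^2\rho_\chi\,d^3x$~\cite{Hormander}. At the initial time
we therefore have $\int W\rho_\chi\,d^3x\ltap1$, where
$W=1+(|t|-|x|)^2/[r_0(1+mL)]^2$. The symplectic product of $\chi$ with any
first derivative $\partial\phi$ is conserved. Evaluating it at the initial time
gives
\begin{equation}
\Big|\int j\,\partial\phi(t)\Big|^2
\le4\Big(\int\sqrt{\rho_\chi\rho_\phi}\Big)^2
\ltap\Lambda^4\int_{\rm box}\frac{d^3x}{W}
\ltap\Lambda^4L^2r_0(1+mL)\ ,
\end{equation}
since no sphere meets the box in an area greater than $4\pi L^2$. Maximizing
over $j$ proves eq.~(\ref{converse}). Unlike our main result, this converse
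neglects back-reaction. It also explains why eq.~(\ref{ckn}) is the right
answer for a massless field.

The CKN relation is meant to apply without knowledge of the particle content.
Any such relation must cover a free scalar of mass $m=\Lambda/C$, and so must be
at least as strong as
\begin{equation}\label{univ}
L^3\Lambda^5\ltap M_P^2\ .
\end{equation}
The largest box now scales as $\Lambda^{-5/3}$, and is smaller than the CKN box
by a factor $(\Lambda/M_P)^{1/3}$. Eq.~(\ref{univ}) says that the Schwarzschild
radius of the heaviest state is below the cutoff length $1/\Lambda$. When it
holds, conservation of energy forbids a black hole larger than $1/\Lambda$ at
any time, whatever the interactions. As a condition for excluding the black
holes which the effective theory could resolve, its exponents are therefore
optimal. When eqs.~(\ref{new}) and (\ref{univ}) are saturated, the entropy
$(L\Lambda)^3$ is respectively
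\begin{equation}
S_{max}\simeq\Big(\frac{S_{BH}}{1+mL}\Big)^{3/4}
\qquad\text{and}\qquad S_{max}\simeq S_{BH}^{3/5}\ .
\end{equation}

What becomes of the cosmological constant? From here on we give only
order-of-magnitude estimates, with constants set to one as in~\cite{CKN}. Our
proof fixes the exponents, but its constant $C$ is very large. The evidence for
a coefficient near one comes from~\cite{Kaup,GM}.

If $L$ is the Hubble length $1/H$, eq.~(\ref{ckn}) allows a quantum vacuum
energy $\Lambda^4\sim M_P^2H^2$. This is comparable to the critical density at
every epoch, and as Hsu has observed, it has the wrong equation of state to be
the dark energy~\cite{Hsu}. Eq.~(\ref{univ}) gives instead
\begin{equation}
\frac{\Lambda^4}{M_P^2H^2}\ltap\Big(\frac{H}{M_P}\Big)^{2/5}\ ,
\end{equation}
which today is about $10^{-24}$, with $\Lambda\sim3\times10^{-9}$~eV. If one
accepts the CKN reasoning, the quantum contribution still needs no fine-tuning,
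and it is now negligible whenever $H\ll M_P$. The observed acceleration must
then have another origin, such as a bare constant.

The stronger bound also reduces the accuracy available in a precision
calculation. For the electron, the two cutoffs produce an
uncertainty~\cite{CK}
\begin{equation}
\delta(g-2)\sim\frac{\alpha}{\pi}
\Big[\Big(\frac{m_e}{\Lambda}\Big)^2+\frac{1}{m_eL}\Big]\ .
\end{equation}
Under eq.~(\ref{ckn}) its minimum is
$(\alpha/\pi)(m_e/M_P)^{1/2}\sim10^{-14}$. Now let the theory also contain a
free scalar with $m\gtap m_e(m_e/M_P)^{1/2}\sim3\ \mu$eV. Under eq.~(\ref{new})
the best cutoff is $\Lambda\sim m_e(M_P^2/m\,m_e)^{1/10}$, and
\begin{equation}
\delta_{min}(g-2)\sim\frac{\alpha}{\pi}
\Big(\frac{m\,m_e}{M_P^2}\Big)^{1/5}\ .
\end{equation}
This grows with $m$ until $m\sim\Lambda\sim6$~GeV, where it reaches the value
implied by eq.~(\ref{univ}), $(\alpha/\pi)(m_e/M_P)^{4/11}\sim10^{-11}$. Already
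for $m\sim m_e$ it is of order $10^{-12}$, the level at which the theoretical
and measured values quoted in~\cite{CK} agree. We do not infer a limit on such
scalars, since these figures measure the error of a truncated calculation and
are not predicted shifts. On the reading of~\cite{BD,BlD} the effects would be
far smaller.

One might object that the energy density in our solutions rises above
$\Lambda^4$ before the horizon forms, and that a lattice regulator would halt
the compression. It would, but it would then give the wrong future for a state
it claims to describe. The criterion of~\cite{CK} concerns evolution in the
full theory, and a free field coupled to gravity meets no new physics on the
way. For $\Lambda\ll M_P$ the pulse contains at least of order
$(M_P/\Lambda)^2$ quanta and the hole is much larger than the Planck length, so
the classical equations are the appropriate ones.

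A more serious limitation is that our result concerns a free boson. The Pauli
principle blocks the compression for fermions, and repulsive self-interactions
are expected to do the same, as they do in boson stars~\cite{CSW}. We have not
shown that the Standard Model by itself collapses promptly when
eq.~(\ref{univ}) fails. There is, however, an older and much slower route to
the same scale. Hawking found that a box of volume $V$ and energy $E$ has more
entropy with a black hole than without one when
$V\ltap E^5/M_P^8$~\cite{Hawking}. For $E\sim L^3\Lambda^4$ this is just the
failure of eq.~(\ref{univ}). That argument applies to any radiation, but it
needs perfect walls and an exponentially long nucleation time~\cite{GPY}.

In conclusion, keeping every state outside its Schwarzschild radius does not
keep an effective field theory free of black holes. A massive scalar can focus
the energy of the whole box into a region whose size is set by its Compton
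wavelength, and we have shown that gravity does not spoil the focus. Preventing
this requires eq.~(\ref{new}), and a bound independent of the particle content
requires eq.~(\ref{univ}). By that standard the entropy which field theory can
safely describe in a region grows only as the $3/5$ power of its area.

\end{document}
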